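\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\sil}{\tr{\tau}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\Rd}{\mathsf{Rd}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\val}{\mathsf{val}}

\begin{document}

\title{Weak and Branching Regularity on BPA\\ Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A process is regular if it is equivalent to some finite-state process. We prove that regularity on BPA (Basic Process Algebra) is undecidable for every equivalence between branching and weak bisimilarity. For weak, delay and $\eta$-bisimilarity it is undecidable even on normed BPA. The remaining case, branching regularity on normed BPA, was known to be $\mathrm{PSPACE}$-hard and in $\mathrm{EXPTIME}$. We show that it is $\mathrm{EXPTIME}$-complete. The hardness proof for this case turns bisimilarity relative to a suffix, the idea behind the algorithm of He and Huang~\cite{HH}, into a means of simulating machines.
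\end{abstract}

\section{Introduction}

The processes of basic process algebra (BPA) are strings of constants, rewritten at the left end by context-free rules. Since Baeten, Bergstra and Klop~\cite{BBK} decided strong bisimilarity on normed BPA, two questions have been studied side by side. Equivalence checking compares two given processes. Regularity checking asks whether one given process is equivalent to some finite-state process, which is not part of the input. Srba's roadmap~\cite{Road} surveys both.

For strong bisimilarity, regularity on BPA is decidable by Burkart, Caucal and Steffen~\cite{BCS} and $\mathrm{PSPACE}$-hard by Srba~\cite{Srba02}. G\"oller and Parys~\cite{GP} prove that weak regularity is $2$-$\mathrm{EXPTIME}$-complete for pushdown systems whose silent steps are deterministic.

Much less is known when silent steps are unrestricted. Weak regularity is undecidable for Petri nets~\cite{JE}. For BPA, its decidability is recorded as open in~\cite{Srba03,Road}. The best published lower bounds are $\mathrm{EXPTIME}$-hardness for BPA, due to Mayr~\cite{Mayr}, and $\mathrm{PSPACE}$-hardness for normed BPA. Branching regularity on BPA is likewise only known to be $\mathrm{EXPTIME}$-hard; see the table in~\cite{YHH}. The positive results concern branching regularity on normed BPA. Fu~\cite{Fu} proved it decidable, and Czerwi\'nski and Jan\v{c}ar~\cite{CJ} placed it in $\mathrm{NEXPTIME}$. After He and Huang~\cite{HH} gave an exponential-time algorithm for the equivalence problem, Yin, Huang and He~\cite{YHH} showed that regularity is in $\mathrm{EXPTIME}$ and $\mathrm{PSPACE}$-hard (see also~\cite{HY}). They asked whether it belongs to $\mathrm{PSPACE}$.

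In this paper we settle all four problems, as follows.
\begin{center}\footnotesize
\begin{tabular}{|l|l|l|}\hline
regularity & known & this paper\\ \hline\hline
weak, BPA & $\mathrm{EXPTIME}$-hard & undecidable\\ \hline
weak, normed BPA & $\mathrm{PSPACE}$-hard & undecidable\\ \hline
branching, BPA & $\mathrm{EXPTIME}$-hard & undecidable\\ \hline
branching, & $\mathrm{PSPACE}$-hard, & $\mathrm{EXPTIME}$-\\
normed BPA & in $\mathrm{EXPTIME}$ & complete\\ \hline
\end{tabular}
\end{center}
The three undecidable problems are $\Sigma^0_1$-complete. The result on normed BPA also covers delay and $\eta$-bisimilarity. Among the four bisimilarities of van Glabbeek and Weijland~\cite{GW} named here, branching bisimilarity is therefore the only one with a decidable regularity problem on normed BPA.

Our $\mathrm{EXPTIME}$ lower bound uses the view taken in~\cite{HH}, which goes back to~\cite{Fu,CJ}. Which prefixes are equal depends on the suffix beneath them. This dependence is described by a \emph{reference set}, which is updated whenever a constant is pushed. We arrange that these updates perform a computation. The undecidability proofs also involve equalities that depend on the suffix. Three difficulties arise there.
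\begin{itemize}
\item
A BPA process cannot inspect its stack, so it also pushes strings that do not describe the computation. For regularity, all of these must collapse. We make a wrong constant equal, relative to its suffix, to a \emph{sink} over which further pushes are redundant (Section~\ref{sec:reduction}). This applies to the reachable processes themselves, and does not rely on the players of a bisimulation game avoiding bad moves.
\item
There are only finitely many reference sets. To follow an unbounded computation we use regular \emph{reference languages} (Section~\ref{sec:folding}). Only the closure of such a language under bisimilarity matters, and the closure need not be regular. The equalities established for one stretch of the computation make a single constant equal to a long string, and this equality determines the next stretch.
\item
The construction refers to itself, and bisimilarity is a greatest fixed point. We must exclude that the correct strings collapse too. An induction along the computation separates them (Section~\ref{sec:correct}).
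\end{itemize}

The usual route to lower bounds for regularity is a reduction from the equivalence of two regular processes~\cite{Srba03}. We follow it for the $\mathrm{EXPTIME}$ bound (Section~\ref{sec:exp}). It cannot give undecidability, because equivalence of two regular BPA processes is decidable by~\cite{KM}.

\section{Preliminaries}

\subsection{Basic Process Algebra}

A \emph{BPA system} $\Gamma=(\mathbf{C},\mathcal{A},\Delta)$ consists of finitely many constants, actions, and rules $Y\tr{\ell}\alpha$ with $Y\in\mathbf{C}$, $\ell\in\mathcal{A}$, $\alpha\in\mathbf{C}^*$. Its \emph{processes} are the strings in $\mathbf{C}^*$, and $\epsilon$ is the empty one. A rule $Y\tr{\ell}\alpha$ gives the transitions $Y\beta\tr{\ell}\alpha\beta$ for all $\beta$. The action $\tau$ is \emph{silent} and the others are \emph{visible}. A possibly empty sequence of silent transitions is written $\To$.

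A process is \emph{normed} if it can reach $\epsilon$, and \emph{ground} if it can do so silently. A system is normed if all its constants are.

\subsection{Bisimilarity and Regularity}

\begin{definition}\label{def:bis}
A symmetric relation $\mathcal{R}$ is a \emph{weak bisimulation} if, whenever $\alpha\,\mathcal{R}\,\beta$ and $\alpha\tr{\ell}\alpha'$, either $\ell=\tau$ and $\alpha'\,\mathcal{R}\,\beta$, or
\[
\beta\To\beta_1\tr{\ell}\beta_2\To\beta'\quad\text{with }\alpha'\,\mathcal{R}\,\beta'.
\]
Further demands on this path give the following notions.
\begin{itemize}
\item \emph{$\eta$-bisimulation}: $\alpha\,\mathcal{R}\,\beta_1$.
\item \emph{Delay bisimulation}: $\beta_2=\beta'$.
\item \emph{Branching bisimulation}: both of the above.
\item \emph{Tight bisimulation}: $\beta_1=\beta$ and $\beta_2=\beta'$ if $\ell$ is visible.
\end{itemize}
The largest relation of each kind is the corresponding \emph{bisimilarity}. We write $\approx$, $\simeq$ and $\cong$ for weak, branching and tight bisimilarity.
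\end{definition}

The first four bisimilarities are equivalences~\cite{GW,Bas}. Tight bisimilarity is only a convenience. It answers a visible step by one step and a silent step by $\To$, so it is clearly an equivalence as well. It is contained in $\eta$- and in delay bisimilarity: in a nonempty silent answer, take the first, respectively the last, step as $\beta_1\sil\beta_2$.

All five relations are \emph{left congruences}: if $\gamma$ and $\delta$ are related, so are $\alpha\gamma$ and $\alpha\delta$. Indeed both sides can copy each other until $\alpha$ is used up. We use this without mention. We also need a standard lemma.

\begin{lemma}[Computation Lemma~\cite{GW}]\label{lem:comp}
If $\alpha\To\beta\To\gamma$ and $\gamma\simeq\alpha$, then $\beta\simeq\alpha$.
\end{lemma}

\begin{definition}
Let $\asymp$ be an equivalence. A process is \emph{$\asymp$-regular} if the processes reachable from it fall into finitely many $\asymp$-classes. The \emph{$\asymp$-regularity problem} asks this of a given process in a given system.
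\end{definition}

For the bisimilarities above, this is the same as being bisimilar to a state of a finite transition system, namely of the quotient.

\section{Equalities Relative to a Suffix}\label{sec:relative}

\subsection{Retrospection}

A constant $Y$ is \emph{redundant} over $\gamma$ if $Y\gamma\simeq\gamma$. Let $\Rd(\gamma)$ be the set of these constants. Fu~\cite{Fu} proved that in a normed system the truth of $\alpha\gamma\simeq\beta\gamma$ depends on $\gamma$ only through $\Rd(\gamma)$.

He and Huang~\cite{HH} define a bisimilarity $\simeq_R$ for every reference set $R$ of ground constants. Two features of their theory are relevant here.
\begin{enumerate}
\item
$\Rd(Y\gamma)$ is a function of $Y$ and $\Rd(\gamma)$. Thus reference sets are the states of an automaton which reads a process from right to left. A redundant constant changes neither the state nor the class of the process.
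\item
Declaring the members of $R$ equal to $\epsilon$ makes further constants equal to $\epsilon$. What matters is the resulting closure of $R$, called $\mathsf{Id}_R$ in~\cite{HH}.
\end{enumerate}
Section~\ref{sec:exp} programs the automaton of the first feature directly. Sections~\ref{sec:folding} and~\ref{sec:reduction} use a closure that resembles the second feature, with languages in place of finite sets, to obtain such an automaton with infinitely many states.

\subsection{Absorption}

Relative equalities will be derived from the next lemma. It says that a process equals one of its silent successors if that successor can already do everything else the process does.

\begin{lemma}[Absorption]\label{lem:abs}
\begin{enumerate}
\item
Let $\alpha\sil\alpha_0\simeq\beta$. Suppose that for each $\alpha\tr{\ell}\alpha'$, either $\ell=\tau$ and $\alpha'\simeq\beta$, or $\beta\To\beta''\tr{\ell}\beta'$ with $\beta''\simeq\beta$ and $\beta'\simeq\alpha'$. Then $\alpha\simeq\beta$.
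\item
Let $\alpha\sil\alpha_0\cong\beta$, where $\alpha$ and $\beta$ have no visible transitions. Suppose that for each $\alpha\sil\alpha'$ we have $\beta\To\beta'\cong\alpha'$ for some $\beta'$. Then $\alpha\cong\beta$.
\end{enumerate}
\end{lemma}

\section{Folding Machines and Reference Languages}\label{sec:folding}

\subsection{Folding Machines}

A folding machine writes rows of lengths $0,1,2,\ldots$, separated by $\#$. It computes each row while reading the previous row backwards. Reversing alternate rows is the classical way of describing computations by context-free means~\cite{Har}.

Put $p_0=1$ and $p_i=p_{i-1}+i$ for $i\geq1$. Every $m\geq2$ is uniquely of the form $p_i+j$ with $i\geq1$ and $0\leq j\leq i$.

\begin{definition}\label{def:fold}
A \emph{folding machine} consists of a finite alphabet $\Sigma=\Sigma_0\uplus\{\#\}$ and a partial function $f$ from $\Sigma\times\Sigma$ to $\Sigma_0$. Its \emph{run} $w_1w_2\cdots$ is given by
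\[
w_{p_i}=\#,\qquad w_{p_i+j}=f(w_{p_i+j-1},\,w_{p_i-j})
\]
for $i\geq0$ and $1\leq j\leq i$. The run ends just before the first position at which $f$ is undefined. Its length is denoted by $N$, so $2\leq N\leq\infty$.
\end{definition}

\begin{lemma}\label{lem:tm}
From a deterministic Turing machine one can compute a folding machine whose run is finite if and only if the Turing machine halts on the blank tape.
\end{lemma}

We fix a folding machine until the end of Section~\ref{sec:reduction}. Indices such as $m\leq N$ always denote finite numbers.

\subsection{Patterns and Reference Languages}

Processes grow to the left, so the first $m$ letters of the run will be stored as $w_m\cdots w_1$. The next letter depends on a letter far down in this string. We bridge the distance by a new symbol $X$, which abbreviates a factor $v\#u$ with $u,v\in\Sigma_0^*$ of equal length.

\begin{definition}\label{def:pattern}
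The \emph{patterns} and their \emph{predictions} are as follows, where $A\in\Sigma$, $A',B\in\Sigma_0$ and $\sigma\in\Sigma^*$.
\begin{center}
\begin{tabular}{lll}
 & pattern & prediction\\ \hline
(P0) & $\epsilon$ and $\#$ & $\#$\\
(P1) & $\#A\sigma$ & $f(\#,A)$\\
(P2) & $BXA'A\sigma$ & $f(B,A)$\\
(P3) & $BX\#\sigma$ & $\#$
\end{tabular}
\end{center}
For $C\in\Sigma$, the \emph{reference language} $L_C$ consists of the patterns whose prediction is undefined or differs from $C$.
\end{definition}

The four forms are disjoint, and every $L_C$ is regular. For $0\leq m\leq N$ we put
\[
\pi_m=\begin{cases}
w_mX\,w_{p_i-j}\cdots w_1 & \text{if } m=p_i+j,\ 1\leq j\leq i,\\
w_m\cdots w_1 & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:predict}
The string $\pi_m$ is a pattern. Its prediction is $w_{m+1}$ if $m<N$, and undefined if $m=N$.
\end{lemma}

\section{Description of the Reduction}\label{sec:reduction}

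\subsection{Two Systems}

Take a finite automaton over $\Sigma\cup\{X\}$ which reads strings from right to left. It has an initial state $q_0$ and sets $F_C$ of states, such that a string is in $L_C$ exactly when it leads from $q_0$ to $F_C$. Delete all states from which no $F_C$ is reachable. The state $q_0$ remains, because $L_\#$ contains every pattern (P1).

We build two systems $\Gamma_1$ and $\Gamma_2$. Their constants are the letters of $\Sigma$, the symbol $X$, a sink $D$, a bottom $\bot$, a constant $G_q$ for each state $q$, and a constant $M_A$ for each $A\in\Sigma\cup\{*\}$, where $*$ is new. The following rules are common to both. The actions $a_A$ and $b$ are visible and pairwise distinct.
\[
\begin{array}{lll}
A\sil D, & A\sil M_A & (A\in\Sigma)\\[2pt]
X\sil\#, & X\sil BXA & (A,B\in\Sigma_0)\\[2pt]
D\sil M_AD, & M_A\tr{a_A}\epsilon & (A\in\Sigma\cup\{*\})\\[2pt]
G_q\sil G_{q'}Y & & (Y\text{ leads from }q\text{ to }q')\\[2pt]
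G_q\sil M_C & & (q\in F_C)
\end{array}
\]
They differ in the remaining rules:
\[
\begin{array}{llll}
\Gamma_1: & D\sil\epsilon, & \bot\sil G_{q_0}\bot, & \bot\tr{b}\epsilon;\\[2pt]
\Gamma_2: & D\sil G_{q_0}\bot, & G_q\sil D\ \ (\text{all }q), & \bot\tr{b}\bot.
\end{array}
\]
The initial process is $D\bot$. From $G_{q_0}\bot$ one can silently generate $M_C\pi\bot$ for every $\pi\in L_C$. In $\Gamma_1$ the generator is reached by emptying the stack, and in $\Gamma_2$ by abandoning it.

The system $\Gamma_1$ is normed. The letters, $X$ and $D$ are ground, $M_A$ and $\bot$ vanish in one step, and $G_q\To M_C\zeta$ for some $C$ and some ground $\zeta$.

In $\Gamma_2$ the constants $D$ and $\bot$ are unnormed, since the right-hand sides of their rules end in $D$ or $\bot$. What lies to their right never acts. We therefore erase everything after the leftmost $\bot$, and we note that
\begin{equation}\label{eq:D}
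D\gamma\simeq D\delta\quad\text{in $\Gamma_2$, for all $\gamma,\delta$.}
\end{equation}

We treat both systems at once. \emph{The symbol $\equiv$ means $\cong$ in $\Gamma_1$ and $\simeq$ in $\Gamma_2$.} In both cases ${\equiv}\subseteq{\approx}$. For $0\leq m\leq N$ let
\[
\gamma_m=w_m\cdots w_1\bot .
\]
A process is \emph{dead} if it is $\equiv$-equivalent to some $D\gamma_k$.

\begin{remark}
Silent generators are a familiar device in lower bounds for weak bisimilarity~\cite{Mayr,JS}, and silent cycles adapt them to branching bisimilarity in~\cite{YFHHT}. The system $\Gamma_1$ lets a suffix lend its moves to a ground prefix that is not redundant. Czerwi\'nski and Jan\v{c}ar~\cite{CJ} use this effect in an example showing that Fu's result on redundant constants fails for $\approx$.
\end{remark}

\subsection{The Sink and the Reference Languages}

Over $D$, all the constants which record the run are redundant.

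\begin{lemma}\label{lem:sink}
$\alpha D\gamma\equiv D\gamma$ for all $\alpha\in(\Sigma\cup\{X,D\})^*$ and all $\gamma$. In particular, if $\delta$ is dead then so is $\alpha\delta$.
\end{lemma}

A letter $C$ has just one move besides the one to $D$. Over suitable suffixes the generator supplies that move, and then $C$ equals $D$.

\begin{lemma}\label{lem:ref}
Let $\gamma\in\Sigma^*\bot$ and $C\in\Sigma$. If $\gamma\equiv\pi\bot$ for some $\pi\in L_C$, then $C\gamma\equiv D\gamma$.
\end{lemma}

The hypothesis asks only that $\gamma$ lie in the closure of $L_C\bot$ under $\equiv$. We now explore this closure.

\subsection{Reflection}

The constant $X$ can push arbitrary letters. Suppose that all wrong letters are already known to act as $D$. Then only one choice survives, and the dead alternatives are absorbed. So $X$ becomes equal to the correct factor $v\#u$ of the run. This puts a longer piece of the run into the closure of the reference languages, and identifies the wrong letters at the next position.

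\begin{proposition}\label{prop:main}
Let $0\leq m\leq N$.
\begin{enumerate}
\item If $m=p_i+j$ with $0\leq j<i$, then $X\gamma_{p_i-1-j}\equiv\gamma_m$.
\item $\pi_m\bot\equiv\gamma_m$.
\item $C\gamma_m\equiv D\gamma_m$ for every $C\in\Sigma$ such that $m=N$ or $C\neq w_{m+1}$.
\end{enumerate}
\end{proposition}

Item 3 and Lemma~\ref{lem:sink} give the following, by induction on the length of $\sigma$.

\begin{corollary}\label{cor:words}
For each $\sigma\in\Sigma^*$, either $\sigma\bot=\gamma_m$ for some $m\leq N$, or $\sigma\bot$ is dead.
\end{corollary}

\subsection{The Correctness of the Reduction}\label{sec:correct}

A reachable process differs from a string of letters only in a bounded prefix.

\begin{lemma}\label{lem:reach}
Every process reachable from $D\bot$ is $\epsilon$ or has the form $\alpha\sigma\bot$, where $\alpha$ has length at most $4$ and $\sigma\in\Sigma^*$. Every $\gamma_m$ is reachable from $D\bot$.
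\end{lemma}

If $N$ is finite, the processes $\sigma\bot$ fall into at most $2(N+1)$ classes by Corollary~\ref{cor:words}. There are finitely many prefixes $\alpha$, so we obtain one direction.

\begin{proposition}\label{prop:finite}
If $N<\infty$, then $D\bot$ is $\equiv$-regular.
\end{proposition}

For the other direction, we first check that the patterns other than the $\pi_m$ do no harm.

\begin{lemma}\label{lem:sound}
Let $N=\infty$ and $\pi\in L_C$. Then $\pi\bot$ is dead, or $\pi\bot\equiv\gamma_k$ for some $k$ with $w_{k+1}\neq C$.
\end{lemma}

It follows that once $\gamma_n$ is separated from the other $\gamma_m$ and from the dead processes, the generator cannot supply the move from $\gamma_{n+1}$ to $M_{w_{n+1}}\gamma_n$. This separates $\gamma_{n+1}$ in turn.

\begin{proposition}\label{prop:infinite}
If $N=\infty$, then $\gamma_m\not\approx\gamma_n$ for all $m\neq n$. Hence $D\bot$ is not $\approx$-regular.
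\end{proposition}

Let ${\equiv}\subseteq{\asymp}\subseteq{\approx}$. By Propositions~\ref{prop:finite} and~\ref{prop:infinite}, $D\bot$ is $\asymp$-regular exactly when $N<\infty$. Lemma~\ref{lem:tm} now yields our two main theorems, from $\Gamma_1$ and $\Gamma_2$ respectively.

\begin{theorem}\label{thm:normed}
On normed BPA, $\asymp$-regularity is undecidable for every equivalence with ${\cong}\subseteq{\asymp}\subseteq{\approx}$. This includes weak, delay and $\eta$-bisimilarity.
\end{theorem}

\begin{theorem}\label{thm:general}
On BPA, $\asymp$-regularity is undecidable for every equivalence with ${\simeq}\subseteq{\asymp}\subseteq{\approx}$. This includes branching bisimilarity.
\end{theorem}

Ku\v{c}era and Mayr~\cite{KM} prove that weak and branching bisimilarity between a given pushdown process, in particular a BPA process, and a given finite-state process are decidable. So regularity is semidecidable by enumerating finite systems, and a computable bound on their size would make it decidable. Our reductions are many-one reductions from the halting problem.

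\begin{corollary}
Weak regularity on normed BPA and on BPA, and branching regularity on BPA, are $\Sigma^0_1$-complete. In each case, no computable function of the input size bounds the size of the smallest finite system equivalent to a regular process.
\end{corollary}

\section{Branching Regularity on Normed BPA}\label{sec:exp}

Theorem~\ref{thm:general} cannot extend to normed systems, where the automaton of reference sets is finite. We show that this automaton can still follow an alternating machine with polynomial space, and then fall into a sink.

\subsection{Flag Games}

\begin{definition}
A \emph{flag game} has a finite set $I$ of flags containing $\ok$ and $\stp$, an initial set $R_\epsilon\subseteq I$, and two sets $K_0,K_1$ of \emph{clauses} $(T,p)$ with $T\subseteq I$ and $p\in I$. For $i\in\{0,1\}$ and $u\in\{0,1\}^*$ put
\begin{gather*}
\Phi_i(R)=\{p\mid (T,p)\in K_i\text{ for some }T\subseteq R\},\\
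R_{ui}=\Phi_i(R_u).
\end{gather*}
The word $u$ is \emph{live} if $\stp\notin R_v$ for every proper prefix $v$ of $u$. We require that only finitely many words be live.

The truth value $\val(u)$ is true if $u$ is not live. For live $u$, it is true when $\ok\in R_u$ and, in addition, both of $\val(u0),\val(u1)$ are true if $|u|$ is even, and at least one is true if $|u|$ is odd.
\end{definition}

\begin{lemma}\label{lem:game}
For every language in $\mathrm{EXPTIME}$ there is a polynomial-time map from inputs to flag games such that $\val(\epsilon)$ is true exactly for the inputs in the language.
\end{lemma}

\subsection{Programming the Reference Sets}

From a flag game we build a normed system $\Gamma_3$ of polynomial size. Its visible actions are the flags and the new actions $c,d_0,d_1,e,g,o,s,t$. Below, $i,x,y\in\{0,1\}$ and $p\in I$, while $T$ is $\{\stp\}$ or a set occurring in a clause. The first group of rules is
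\[
\begin{array}{lll}
Z_p\sil\epsilon, & Z_p\tr{p}\epsilon & \\[2pt]
H_i\sil\epsilon, & H_i\tr{c}\epsilon & \\[2pt]
H_i^T\sil H_i, & H_i^T\tr{c}Z_p & (p\in T)\\[2pt]
H_i\tr{p}H_i^T & & ((T,p)\in K_i)\\[2pt]
H_i\tr{\ell}H_i^{\{\stp\}} & & (\ell\in I\cup\{c\})\\[2pt]
O\tr{o}\epsilon, & O\tr{p}O & (p\in R_\epsilon).
\end{array}
\]
A side condition applies only to the rule directly before it.

For visible $\ell$, say that $\gamma$ has an \emph{$\ell$-loop} if $\gamma\To\gamma''\tr{\ell}\gamma'$ with $\gamma''\simeq\gamma\simeq\gamma'$. This property is invariant under $\simeq$. Call $\gamma$ \emph{saturated} if it has an $\ell$-loop for every $\ell\in I\cup\{c\}$. Saturated processes are the sinks of $\Gamma_3$.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item $Z_p\in\Rd(\gamma)$ if and only if $\gamma$ has a $p$-loop.
\item If $\gamma$ is saturated, then all $Z_p$, $H_i$, $H_i^T$ belong to $\Rd(\gamma)$.
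\end{enumerate}
\end{lemma}

Let $\mathsf{Fl}(\gamma)=\{p\in I\mid Z_p\in\Rd(\gamma)\}$. Pushing $H_i$ applies $\Phi_i$ to this part of the reference set.

\begin{lemma}\label{lem:step}
Let $\gamma$ have no $c$-loop, and let $R=\mathsf{Fl}(\gamma)$. If $\stp\in R$, then $H_i\gamma$ is saturated. Otherwise $H_i\gamma$ has no $c$-loop and $\mathsf{Fl}(H_i\gamma)=\Phi_i(R)$.
\end{lemma}

For $u=i_1\cdots i_k$ write $\nu_u=H_{i_k}\cdots H_{i_1}O$.

\begin{corollary}\label{cor:flags}
Let $\delta$ be any process. If $u$ is live, then $\mathsf{Fl}(\nu_u\delta)=R_u$. Otherwise $\nu_u\delta$ is saturated, and $\nu_u\delta\simeq\nu_v\delta$ for the shortest prefix $v$ of $u$ that is not live.
\end{corollary}

\begin{remark}
The constants $Z_p$ and $H_i^T$ generalize the gadget by which~\cite{YHH,HY} store the bits of a counter in redundant sets. There, the constants that update the counter accumulate without collapsing, so the $\mathrm{EXPTIME}$ bound applies to equivalence only. Here every sufficiently long sequence of updates ends in a saturated process.
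\end{remark}

\subsection{The Complexity}

The second group of rules evaluates the game. The sum $x\oplus y$ is taken modulo $2$. The disjunction is the gadget of~\cite{CBW,Kie}.
\[
\begin{array}{ll}
U_0\tr{t}\epsilon,\quad U_1\tr{t}Z_{\ok}, & U_x\tr{d_i}E_xH_i,\\[2pt]
E_0\tr{t}\epsilon,\quad E_1\tr{t}Z_{\ok}, & E_{x\oplus y}\tr{e}Q_{xy},\\[2pt]
Q_{xy}\tr{d_0}U_xH_0, & Q_{xy}\tr{d_1}U_yH_1.
\end{array}
\]

\begin{lemma}\label{lem:val}
For every $\delta$, $U_0O\delta\simeq U_1O\delta$ if and only if $\val(\epsilon)$ is true.
\end{lemma}

The last group pumps a constant $W$, which is redundant over $V$ exactly when this equality holds.
\[
\begin{array}{lll}
S\tr{s}SW, & W\sil\epsilon, & V\tr{o}\epsilon,\\[2pt]
S\tr{o}\epsilon, & W\tr{g}U_0O, & V\tr{g}U_1OV.
\end{array}
\]

\begin{proposition}\label{prop:pump}
$SV$ is $\simeq$-regular if and only if $\val(\epsilon)$ is true.
\end{proposition}

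With Lemma~\ref{lem:game} this gives $\mathrm{EXPTIME}$-hardness. Membership in $\mathrm{EXPTIME}$ is proved in~\cite{YHH}.

\begin{theorem}\label{thm:exp}
Branching regularity on normed BPA is $\mathrm{EXPTIME}$-complete.
\end{theorem}

\section{Examples}

\subsection{An Infinite Run}

Let $\Sigma_0=\{A\}$ and let $f$ always return $A$. The run is
\[
\#\#A\#AA\#AAA\#\cdots.
\]
We follow how $\Gamma_1$ and $\Gamma_2$ detect that the row $AA$ is complete. The relevant processes are $\gamma_2=\#\#\bot$ and $\gamma_6=AA\#A\#\#\bot$.

The process $X\gamma_3$ has the successors $\#\gamma_3=\gamma_4$ and $AXA\gamma_3$. The second is dead, because $A$ is wrong over $\gamma_3$. So $X\gamma_3\equiv\gamma_4$. Next, $X\gamma_2$ has the successors $\#\gamma_2$, which is dead, and $AX\gamma_3\equiv\gamma_5$. So $X\gamma_2\equiv\gamma_5$, and therefore
\[
\gamma_6\equiv AX\#\#\bot .
\]
The pattern $AX\#\#$ predicts $\#$ and lies in $L_A$. Hence $A\gamma_6\equiv D\gamma_6$, although $\gamma_6$ itself is not in $L_A\bot$.

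\subsection{A Finite Run}

Now leave $f(A,\#)$ undefined. The run is $\#\#A\#A$, and $\pi_5=AXA\#\#$ lies in both reference languages. Every process $\sigma\bot$ is then equivalent to one of $\gamma_0,\ldots,\gamma_5,D\gamma_0,\ldots,D\gamma_5$.

\section{Remark}

The systems $\Gamma_1$ and $\Gamma_2$ show why the decidable case needs both of its hypotheses. In $\Gamma_1$ the way to the generator passes through inequivalent suffixes, which a branching bisimulation may not use in an answer. In $\Gamma_2$ the way stays in one class, but it abandons the stack, which a normed system cannot do.

Both systems push unboundedly many constants by silent steps. Our proofs say nothing about unnormed systems in which this is forbidden, or about equivalences that observe divergence. They also do not address the complexity of strong regularity on BPA.

\appendices

\section{Proofs in Sections~\ref{sec:relative} and~\ref{sec:folding}}

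\subsection{Proof of Lemma~\ref{lem:abs}}

For item 1, add to $\simeq$ the pairs $(\alpha,\delta)$ and $(\delta,\alpha)$ for all $\delta\simeq\beta$. We check that the result $\mathcal{R}$ is a branching bisimulation.

Let $\alpha\tr{\ell}\alpha'$. If $\ell=\tau$ and $\alpha'\simeq\beta$, then $\delta$ need not move. Otherwise take $\beta''\tr{\ell}\beta'$ from the hypothesis. Since $\delta\simeq\beta''$, the process $\delta$ answers this step. The empty answer would put us back in the first case. So $\delta\To\delta''\tr{\ell}\delta'$ with $\delta''\simeq\beta$ and $\delta'\simeq\alpha'$, and $\alpha\,\mathcal{R}\,\delta''$ as required.

Let $\delta\tr{\ell}\delta'$. The process $\alpha_0\simeq\delta$ answers this step. If the answer is empty, then $\ell=\tau$ and $\delta'\simeq\beta$, so $\delta'\,\mathcal{R}\,\alpha$. Otherwise $\alpha$ uses the same answer, preceded by $\alpha\sil\alpha_0$.

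For item 2, add $(\alpha,\beta)$ and $(\beta,\alpha)$ to $\cong$. The steps of $\alpha$ are answered by hypothesis. A step $\beta\sil\beta'$ is answered by $\alpha\sil\alpha_0\To\alpha'\cong\beta'$. \qed

\subsection{Proof of Lemma~\ref{lem:tm}}

Let the Turing machine have states $Q$, initial state $q_{\mathrm{in}}$, tape alphabet $\Theta$ with blank $\Box$, and a two-way infinite tape. Its transition function $\theta$ is a partial map from $Q\times\Theta$ to $Q\times\Theta\times\{\mathrm{L},\mathrm{R}\}$. It halts when $\theta$ is undefined.

A letter of $\Sigma_0$ is a tuple $(d,t,h,c)$. Here $d\in\{\mathrm{L},\mathrm{R}\}$ is the direction of the current sweep and $t\in\Theta$ is the content of a cell. The components $h,c\in Q\cup\{-\}$ give the state resting on this cell and the state carried to the next cell.

Put $f(\#,\#)=(\mathrm{R},\Box,q_{\mathrm{in}},-)$. For any other pair $(B,A)$, let
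\begin{itemize}
\item $d$ be the direction of $B$, or the opposite of the direction of $A$ if $B=\#$;
\item $c$ be the last component of $B$, or $-$ if $B=\#$;
\item $(t,h)$ be the middle components of $A$, or $(\Box,-)$ if $A=\#$.
\end{itemize}
Then
\[
f(B,A)=\begin{cases}
(d,t,c,-) & \text{if } h=-,\\
(d,t',-,q) & \text{if } \theta(h,t)=(q,t',d),\\
(d,t,h,-) & \text{if } \theta(h,t)=(q,t',d'),\ d'\neq d,
\end{cases}
\]
and $f(B,A)$ is undefined if $h\in Q$ and $\theta(h,t)$ is undefined.

We claim that each completed row of length $i\geq1$ has a single direction and lists $i$ consecutive cells in that direction. Moreover exactly one of its letters has $h\in Q$, and the row, padded with blanks, is a configuration of the computation.

The row of length one is the initial configuration. Given such a row, the next row visits the same cells in the opposite direction, followed by one new blank cell. If the configuration is halting, the run ends on reaching the head. If the next move has the direction of the new sweep, it is executed; the cell which receives the state exists, because the head is not on the new cell. Otherwise the configuration is copied, and the move is executed in the following sweep.

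This proves the claim, and shows that any two consecutive completed sweeps execute a move. Hence the run is finite exactly when the machine halts. \qed

\subsection{Proof of Lemma~\ref{lem:predict}}

For $m\leq1$ we have form (P0), and $w_1=w_2=\#$. Let $m=p_i+j$ with $i\geq1$ and $0\leq j\leq i$.
\begin{itemize}
\item If $j=0$, then $\pi_m$ has form (P1) and predicts $f(w_m,w_{p_i-1})$.
\item If $0<j<i$, then $p_{i-1}<p_i-j<p_i$. So $\pi_m$ has form (P2) and predicts $f(w_m,w_{p_i-j-1})$.
\item If $j=i$, then $p_i-j=p_{i-1}$ and $m+1=p_{i+1}$. So $\pi_m$ has form (P3) and predicts $\#$.
\end{itemize}
In each case the prediction is the expression which defines $w_{m+1}$. \qed

\section{Proofs in Section~\ref{sec:reduction}}

\subsection{Proof of Lemma~\ref{lem:sink}}

Let $P=(\Sigma\cup\{X,D\})^*D\gamma$. Relate any two members of $P$. Relate $M_A\beta$ to $M_A\beta'$ for $\beta,\beta'\in P$, and relate each process to itself. We show that this is a tight bisimulation in $\Gamma_1$ and a branching bisimulation in $\Gamma_2$.

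The pairs $(M_A\beta,M_A\beta')$ answer each other in one step. Now let $\beta,\beta'\in P$. We have $\beta'\To D\delta$ for some $D\delta\in P$, by $X\sil\#$ and $A\sil D$. In $\Gamma_1$ we can take $\delta=\gamma$, since the prefix is ground. Every step of $\beta$ is silent and is of one of three kinds.
\begin{itemize}
\item It stays in $P$. Then $\beta'$ does not move.
\item It leads to $M_A\beta_1$ with $\beta_1\in P$. The answer is $\beta'\To D\delta\sil M_AD\delta$.
\item It is the step $D\gamma\sil\gamma$ in $\Gamma_1$, or a step to $G_{q_0}\bot$ in $\Gamma_2$. Then $D\delta$ has a step to the same process, and the answer is $\beta'\To D\delta$ followed by that step.
\end{itemize}
In the last two cases $D\delta$ is related to $\beta$, as a branching bisimulation demands. \qed

\subsection{Proof of Lemma~\ref{lem:ref}}

The two steps of $C\gamma$ lead silently to $D\gamma$ and $M_C\gamma$. In both systems $D\gamma\To G_{q_0}\bot$; in $\Gamma_1$ this is because $D$ and the letters are ground. So for some $q\in F_C$,
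\[
D\gamma\To G_q\pi\bot\sil M_C\pi\bot\equiv M_C\gamma .
\]
In $\Gamma_1$, Lemma~\ref{lem:abs}(2) applies with $\beta=D\gamma$. In $\Gamma_2$ we have $G_q\pi\bot\sil D\pi\bot\simeq D\gamma$ by~(\ref{eq:D}). Thus $G_q\pi\bot\simeq D\gamma$ by Lemma~\ref{lem:comp}, and Lemma~\ref{lem:abs}(1) applies. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

We prove the three items together by induction on $m$.

\emph{Item 1.} Put $n=p_i-1-j$, so $n<m$. The successors of $X\gamma_n$ are $\#\gamma_n$ and the processes $BXA\gamma_n$ with $A,B\in\Sigma_0$. If $A\neq w_{n+1}$, then item 3 for $n$ and Lemma~\ref{lem:sink} give
\[
BXA\gamma_n\equiv BXD\gamma_n\equiv D\gamma_n .
\]
For the other successors there are two cases.
\begin{itemize}
\item $j=0$. Then $w_{n+1}=\#$. The only other successor is $\#\gamma_n=\gamma_m$.
\item $j>0$. Then $w_{n+1},w_m\in\Sigma_0$, and $\#\gamma_n\equiv D\gamma_n$ by item 3 for $n$. For $A=w_{n+1}$, item 1 for $m-1$ gives
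\[
BXA\gamma_n=BX\gamma_{n+1}\equiv B\gamma_{m-1}.
\]
The last process is $\gamma_m$ if $B=w_m$. Otherwise it is equivalent to $D\gamma_{m-1}$, by item 3 for $m-1$.
\end{itemize}
So some successor is equivalent to $\gamma_m$, and every successor is equivalent to $\gamma_m$ or to some $D\gamma_k$ with $k<m$.

In $\Gamma_1$ we have $\gamma_m\To\gamma_{k+1}\sil D\gamma_k$, and neither $X\gamma_n$ nor $\gamma_m$ has a visible transition. In $\Gamma_2$ we have $\gamma_m\sil D\gamma_{m-1}\simeq D\gamma_k$ by~(\ref{eq:D}). In both systems Lemma~\ref{lem:abs} gives $X\gamma_n\equiv\gamma_m$.

\emph{Item 2.} If $m=p_i+j$ with $1\leq j\leq i$, then item 1 for $m-1$ gives
\[
\pi_m\bot=w_mX\gamma_{p_i-j}\equiv w_m\gamma_{m-1}=\gamma_m.
\]
Otherwise $\pi_m\bot=\gamma_m$.

\emph{Item 3.} By Lemma~\ref{lem:predict}, $\pi_m\in L_C$. Apply item 2 and Lemma~\ref{lem:ref}. \qed

\subsection{Proof of Lemma~\ref{lem:reach}}

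The language $\Lambda=\Sigma^*\cup X\Sigma^*\cup\Sigma X\Sigma^*$ contains all patterns and is closed under suffixes. A string that leads from $q_0$ to some state is a suffix of a pattern, since that state can reach some $F_C$. So it lies in $\Lambda$.

Consider the set consisting of
\begin{itemize}
\item the process $\epsilon$;
\item all $\xi\zeta\bot$ with $\zeta\in\Lambda$ and $\xi$ one of $\epsilon$, $D$, $M_A$, $M_AD$;
\item all $G_q\zeta\bot$ such that $\zeta$ leads from $q_0$ to $q$.
\end{itemize}
It contains $D\bot$, and each rule maps it into itself. The first claim follows.

We reach $\gamma_0=\bot$ from $\gamma_1$ via $M_\#\bot$. For $m\geq1$ the pattern $\#w_m\cdots w_1$ lies in $L_\#$, so
\[
D\bot\To M_\#\#\gamma_m\tr{a_\#}\#\gamma_m\sil M_\#\gamma_m\tr{a_\#}\gamma_m .
\]
This proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:sound}}

Suppose that $\pi\bot$ is not dead. It suffices to show that $\pi=\pi_k$ for some $k$. Then $\pi\bot\equiv\gamma_k$ by Proposition~\ref{prop:main}, and $w_{k+1}\neq C$ by Lemma~\ref{lem:predict}.

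If $\pi$ has form (P0) or (P1), then $\pi\bot=\gamma_k$ for some $k$ by Corollary~\ref{cor:words}. Here $k=0$ or $w_k=\#$, so $\pi=\pi_k$.

Otherwise $\pi=BX\sigma$ with $\sigma\in\Sigma^*$ nonempty. By Lemma~\ref{lem:sink}, $\sigma\bot$ is not dead. So $\sigma\bot=\gamma_n$ with $n\geq1$. Choose $i\geq1$ with $p_{i-1}\leq n<p_i$, and put $j=p_i-n$ and $k=p_i+j$. Then $1\leq j\leq i$. Item 1 of Proposition~\ref{prop:main} for $k-1$ gives $\pi\bot\equiv B\gamma_{k-1}$. This process is not dead, so $B=w_k$ by item 3. Hence $\pi=\pi_k$. \qed

\subsection{Proof of Proposition~\ref{prop:infinite}}

Say that $\alpha$ \emph{offers} $(A,\delta)$ if $\alpha\To M_A\delta'$ for some $\delta'\approx\delta$.

\emph{Weakly bisimilar processes offer the same pairs.} Let $\alpha\approx\beta$ and $\alpha\To M_A\delta'$. Then $\beta\To\beta'\approx M_A\delta'$. Only $M_A$ has a rule labelled $a_A$, so $\beta'\To M_A\delta''$ for some $\delta''$. Since $M_A\delta'$ has no silent step, $M_A\delta''\approx M_A\delta'$. Matching $a_A$ in both directions shows that each of $\delta',\delta''$ silently reaches a process weakly bisimilar to the other. Each can thus answer every step of the other up to $\approx$. Hence $\delta'\approx\delta''$.

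\emph{The offers of $\gamma_m$ and $D\gamma_m$.} In $\Gamma_1$, the processes $M_A\delta$ silently reachable from $\gamma_m$ are exactly
\begin{enumerate}
\item[(a)] $M_{w_{k+1}}\gamma_k$ for $k<m$;
\item[(b)] $M_AD\gamma_k$ for $k<m$ and $A\in\Sigma\cup\{*\}$;
\item[(c)] $M_C\pi\bot$ for $C\in\Sigma$ and $\pi\in L_C$.
\end{enumerate}
For $D\gamma_m$ the list is the same, with $k=m$ also allowed in (b).

In $\Gamma_2$, the process $\gamma_0$ has no silent step. From $D\gamma_m$ one reaches those of kind (c), and some of the form $M_AD\delta$, where $D\delta$ is dead by~(\ref{eq:D}). The same holds for $\gamma_m$ with $m\geq1$, which reaches in addition $M_{w_m}\gamma_{m-1}$.

\emph{The induction.} We prove, by induction on $n$,
\[
\gamma_n\not\approx\gamma_m\ \ (m\neq n),\qquad
\gamma_n\not\approx D\gamma_m\ \ (m\geq0).
\]
The process $\gamma_0$ offers no pair $(*,\delta)$. All other $\gamma_m$, and all $D\gamma_m$, offer such a pair. This settles $n=0$.

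Assume the statement for $n$, and let $A=w_{n+1}$. We determine which of the $\gamma_m$ and $D\gamma_m$ offer $(A,\gamma_n)$. No dead process is weakly bisimilar to $\gamma_n$. If $\pi\in L_A$, then by Lemma~\ref{lem:sound} the process $\pi\bot$ is dead or equivalent to some $\gamma_k$ with $k\neq n$. So $\pi\bot\not\approx\gamma_n$. Finally, $\gamma_k\approx\gamma_n$ only for $k=n$. By the lists above, the pair is therefore offered exactly by those processes which silently reach $M_A\gamma_n$ itself.

In $\Gamma_2$ only $\gamma_{n+1}$ does so, and the statement for $n+1$ follows.

In $\Gamma_1$ these are the $\gamma_m$ and $D\gamma_m$ with $m\geq n+1$. So neither $\gamma_{n+1}$ nor $D\gamma_{n+1}$ is weakly bisimilar to any $\gamma_k$ or $D\gamma_k$ with $k\leq n$. By (b), it follows that $\gamma_{n+1}$ does not offer $(*,D\gamma_{n+1})$. But this pair is offered by every $D\gamma_m$ with $m\geq n+1$ and every $\gamma_m$ with $m\geq n+2$. This completes the induction.

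All $\gamma_m$ are reachable by Lemma~\ref{lem:reach}, so $D\bot$ is not $\approx$-regular. \qed

\section{Proofs in Section~\ref{sec:exp}}

Call $\beta$ \emph{stable} if it has no silent step to a process $\simeq$-equivalent to $\beta$. By Lemma~\ref{lem:comp}, no nonempty silent path then leads from $\beta$ to its own class. So a stable process must answer a visible step of an equivalent process by a single step. Likewise, its loops are single steps.

\subsection{Proof of Lemma~\ref{lem:game}}

A language in $\mathrm{EXPTIME}$ is accepted by an alternating Turing machine with polynomial space~\cite{CKS}. By the usual normalizations, we may assume that it has one tape of polynomial length and that all its computations halt. We may also assume that each non-halting configuration has two successors, numbered $0$ and $1$, and that universal and existential steps alternate, starting with a universal one.

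Take a flag $(k,z)$ for each cell $k$ and each possible content $z$. A content is a tape symbol, paired with a state if the head is on that cell. Represent a configuration by the flags of its cells, together with $\stp$ if it is halting and $\ok$ if it is not a rejecting halting configuration. Let $R_\epsilon$ represent the initial configuration.

In the $i$-th successor of a non-halting configuration, the content of a cell is determined by the old contents of at most three adjacent cells. The flags $\ok$ and $\stp$ are determined by the old content of the cell under the head. Let $K_i$ list these polynomially many implications.

The live words are then the nodes of the finite computation tree, and $R_u$ represents the configuration at $u$. By induction from the leaves, $\val(u)$ is true exactly when that configuration leads to acceptance. \qed

\subsection{Proof of Lemma~\ref{lem:loop}}

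If $Z_p\gamma\simeq\gamma$, the answer to $Z_p\gamma\tr{p}\gamma$ is a $p$-loop of $\gamma$. The converse is an instance of Lemma~\ref{lem:abs}(1).

For item 2, let $P$ be the set of all $\alpha\gamma$ where $\alpha$ is a string of constants $Z_p$, $H_i$, $H_i^T$. Add to $\simeq$ the pairs $(\beta,\delta)$ and $(\delta,\beta)$ with $\beta\in P$ and $\delta\simeq\gamma$. We check that this is a branching bisimulation. We may assume $\beta=\alpha\gamma$ with $\alpha\neq\epsilon$.

Every step of $\beta$ stays in $P$ and has a label in $I\cup\{c,\tau\}$. The process $\delta$ is saturated, so it answers by a loop, or by not moving if the step is silent.

A step $\delta\tr{\ell}\delta'$ is answered by $\gamma$. If that answer is empty, then $\delta'\simeq\gamma$ and $\beta$ need not move. Otherwise $\beta$ uses the same answer, preceded by $\beta\To\gamma$, which is possible since $\alpha$ is ground. \qed

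\subsection{Proof of Lemma~\ref{lem:step}}

We have $H_i\gamma\not\simeq\gamma$, since otherwise $H_i\gamma\tr{c}\gamma$ would give $\gamma$ a $c$-loop. So $H_i\gamma$ is stable. We claim that
\[
H_i^T\gamma\simeq H_i\gamma\quad\text{if and only if}\quad T\subseteq R .
\]

Let $T\subseteq R$. Each step $H_i^T\gamma\tr{c}Z_p\gamma\simeq\gamma$ is answered by $H_i\gamma\tr{c}\gamma$. So Lemma~\ref{lem:abs}(1) gives the equality.

Conversely, assume the equality and let $p\in T\setminus R$. Then $Z_p\gamma$ is equivalent to a $c$-successor of $H_i\gamma$, that is, to $\gamma$ or to $H_i^{\{\stp\}}\gamma$. The first is excluded by $p\notin R$. For the same reason $Z_p\gamma$ is stable. It has no $c$-step while $H_i^{\{\stp\}}\gamma$ has one, so the second is excluded too. The claim follows.

The loops of $H_i\gamma$ are therefore exactly its steps to the processes $H_i^T\gamma$ with $T\subseteq R$. If $\stp\in R$, their labels cover $I\cup\{c\}$. Otherwise their labels form the set $\Phi_i(R)$, and Lemma~\ref{lem:loop}(1) finishes the proof. \qed

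\subsection{Proof of Corollary~\ref{cor:flags}}

The process $O\delta$ has no silent step and no $c$-step. Its steps labelled by flags are the loops for $p\in R_\epsilon$. By Lemma~\ref{lem:step} and induction, for each live $u$ the process $\nu_u\delta$ has no $c$-loop and $\mathsf{Fl}(\nu_u\delta)=R_u$.

If $v$ is the shortest non-live prefix of $u$, then $v=v'i$ with $v'$ live and $\stp\in R_{v'}$. So $\nu_v\delta$ is saturated, and $\nu_u\delta\simeq\nu_v\delta$ by Lemma~\ref{lem:loop}(2). \qed

\subsection{Proof of Lemma~\ref{lem:val}}

The constants $U_x$, $E_x$, $Q_{xy}$ have no silent rules. For every $\gamma$ we therefore have:
\begin{enumerate}
\item[(i)] $U_0\gamma\simeq U_1\gamma$ if and only if $\ok\in\mathsf{Fl}(\gamma)$ and $E_0H_i\gamma\simeq E_1H_i\gamma$ for both $i$.
\item[(ii)] $E_0\gamma\simeq E_1\gamma$ if and only if $\ok\in\mathsf{Fl}(\gamma)$ and $U_0H_i\gamma\simeq U_1H_i\gamma$ for some $i$.
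\end{enumerate}
Item (i) is immediate. For (ii), the $e$-successors $Q_{00}\gamma,Q_{11}\gamma$ must be matched with $Q_{01}\gamma,Q_{10}\gamma$. The equality for $i=0$ makes the first index of $Q$ irrelevant, and the equality for $i=1$ the second. Either gives a matching. Conversely, $Q_{00}\gamma\simeq Q_{10}\gamma$ gives the equality for $i=0$, and $Q_{00}\gamma\simeq Q_{01}\gamma$ gives it for $i=1$.

If $\gamma$ is saturated, then $U_0\gamma\simeq U_1\gamma$ and $E_0\gamma\simeq E_1\gamma$. To see this, add to $\simeq$ all pairs
\[
(U_x\gamma,U_{x'}\gamma),\quad(E_x\gamma,E_{x'}\gamma),\quad(Q_{xy}\gamma,Q_{x'y'}\gamma)
\]
with $\gamma$ saturated. The result is a branching bisimulation, because $Z_{\ok}\gamma\simeq\gamma$ and $H_i\gamma\simeq\gamma$ is again saturated.

We now claim that $\val(u)$ is true exactly when $U_0\nu_u\delta\simeq U_1\nu_u\delta$ for even $|u|$, and exactly when $E_0\nu_u\delta\simeq E_1\nu_u\delta$ for odd $|u|$. For non-live $u$ this follows from Corollary~\ref{cor:flags} and the previous paragraph. For live $u$ it follows from (i), (ii) and $\mathsf{Fl}(\nu_u\delta)=R_u$, by induction from the leaves of the finite tree of live words. The lemma is the case $u=\epsilon$. \qed

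\subsection{Proof of Proposition~\ref{prop:pump}}

Every process reachable from $SV$ is $\epsilon$, $SW^nV$, $W^nV$, or $\xi\nu_uW^nV$ with $\xi$ of length at most one. All $W^nV$ are reachable.

Suppose that $\val(\epsilon)$ is true. By Lemma~\ref{lem:val}, the step $WV\tr{g}U_0OV$ is answered by $V\tr{g}U_1OV$. Lemma~\ref{lem:abs}(1) gives $WV\simeq V$, so $W^nV\simeq V$ for all $n$. By Corollary~\ref{cor:flags}, the processes $\nu_uV$ fall into finitely many classes. Hence $SV$ is regular.

Suppose that $\val(\epsilon)$ is false. We show $W^{n+1}V\not\simeq W^nV$ by induction on $n$. For $n=0$, the process $V$ is stable and its only $g$-successor is $U_1OV\not\simeq U_0OV$.

For $n\geq1$, the process $W^nV$ is stable by the induction hypothesis. If $W^{n+1}V\simeq W^nV$, then matching $g$ gives
\[
U_0OW^nV\simeq U_0OW^{n-1}V.
\]
Matching $t$ and then $o$ gives $W^nV\simeq W^{n-1}V$, a contradiction.

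Finally, if $W^mV\simeq W^nV$ for some $m>n$, then $W^{n+1}V\simeq W^nV$ by Lemma~\ref{lem:comp}. So the processes $W^nV$ are pairwise inequivalent, and $SV$ is not regular. \qed

\end{document}
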